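# Level degeneracies of generalized Lipkin–Meshkov–Glick models of Haldane–Shastry type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an asymptotic formula, with relative error $O(1/N)$, for the degeneracy of each level in the bulk of the spectrum of the $\mathrm{su}(m)$ generalized Lipkin–Meshkov–Glick (gLMG) models of Haldane–Shastry type at fixed magnon numbers. It holds for every $m$, all positive magnon densities and all energy densities strictly between the two edges of the spectrum. We use it to prove the Gaussian law for the individual degeneracies and the "square root of a logarithm" law for the spacings, and to determine when the latter must be corrected. We also show that the Haldane–Shastry chain has $(m-1)N^3/(6m)$ distinct levels for even $N$, and half as many for odd $N$, up to a deficit of exact order $N^{3/2}$. Finally, we obtain the thermodynamic limit of the gLMG models with an arbitrary continuous deformation.

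*Keywords*: integrable spin chains and vertex models, solvable lattice models, large deviations

## 1. Introduction

The Lipkin–Meshkov–Glick model [1] is a standard testing ground for many-body methods, partly because its spectrum can be analyzed for a large number of particles [2]. Carrasco, Finkel and González-López [3] generalized its isotropic version by adding a function of the magnon numbers to an $\mathrm{su}(m)$ spin chain of Haldane–Shastry type. These are the Haldane–Shastry (HS) [4, 5], Polychronakos–Frahm (PF) [6, 7] and Frahm–Inozemtsev (FI) [8] chains.

The main result of Ref. [3] is a formula for the partition function in each sector with fixed magnon numbers. For the HS and FI chains it is a sum of exponentially many terms, with recursively defined coefficients. Its numerical evaluation suggested that in each sector the level density is Gaussian, the levels are almost equispaced, and the unfolded spacings follow a "square root of a logarithm" law. The thermodynamics was also studied numerically, for the PF interaction and $m=2,3$.

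More is known about the undeformed chains. Their spectrum is that of an inhomogeneous vertex model [9], and their complete level density satisfies a central limit theorem [10]. Their free energy is an integral involving the Perron eigenvalue of a transfer matrix [11, 12], which was evaluated for all $m$ at zero chemical potential in Ref. [13]. An implicit solution of the $\mathrm{su}(m)$ thermodynamics goes back to Sutherland and Shastry [14].

None of these results resolves individual levels. The spacings law was derived in Refs. [15, 16] assuming an equispaced spectrum. This assumption holds for the PF chain, but for the HS chain it holds only approximately, and the evidence for it was numerical [16]. The number of distinct HS levels was bounded above by a cubic polynomial in $N$ in Ref. [17].

The closest results on individual levels concern the PF chain, whose restricted partition function is a $q$-multinomial coefficient. Local limit theorems near the center of its spectrum were proved in Refs. [18, 19]. For $m=2$, Melczer, Panova and Pemantle [20] found the asymptotics of the degeneracies throughout the bulk (see also Ref. [21] for permutations). These works exploit a product structure that is not available for the quadratic dispersion relations of the HS and FI chains.

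In this paper we evaluate the restricted partition function of Ref. [3] asymptotically, coefficient by coefficient, for all three chains and every $m$. The FI parameter is taken to be rational for this purpose. Our main result, Eq. (4.8), gives the degeneracy of each level in the bulk, including its constant prefactor. The derivation has two main ingredients. The first is that the adiabatic correction to the product of transfer matrices can be integrated exactly. The second is an arithmetic estimate that controls the partition function at all complex temperatures needed for Fourier inversion. We then count the levels of the HS chain, prove the spectral properties observed in Ref. [3], and compute the thermodynamic limit of the deformed models.

## 2. The models

Let $S_{ij}$ exchange the $i$-th and $j$-th factors of $(\mathbb C^m)^{\otimes N}$, with $m\ge2$ fixed, and let

$$
H_0=\sum_{i<j}h_{ij}(1-S_{ij}),\qquad
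h_{ij}=\begin{cases}\frac12\sin^{-2}\big(\pi(i-j)/N\big)&\text{(HS)}\\ (\theta_i-\theta_j)^{-2}&\text{(PF)}\\ \frac12\sinh^{-2}(\theta_i-\theta_j)&\text{(FI).}\end{cases}
$$

For the PF chain the $\theta_k$ are the zeros of the Hermite polynomial of degree $N$. For the FI chain the numbers $\mathrm e^{2\theta_k}$ are the zeros of the Laguerre polynomial $L_N^\alpha$, and we assume that $\gamma\equiv\alpha/N$ lies in a fixed interval $[0,\gamma_0]$. The dispersion relations are $\mathcal E(k)=N^d\omega(k/N)$, where

$$
(d,\omega(x))=\begin{cases}(2,\ x(1-x))&\text{(HS)}\\ (1,\ x)&\text{(PF)}\\ (2,\ x(x+\gamma))&\text{(FI).}\end{cases}
$$

We write $\omega_j=\int_0^1\omega(x)^j\,dx$. Up to an additive constant, and normalized so as to be extensive, the gLMG Hamiltonian is

$$
H=\pm N^{-d}H_0+N\,h(\mathcal N_1/N,\dots,\mathcal N_m/N).\tag{2.1}
$$

Here $\mathcal N_a$ counts the spins in the state $a$, and the upper (lower) sign gives the ferromagnetic (antiferromagnetic) model. The last term is constant in the sector with magnon numbers $\mathbf N=(N_1,\dots,N_m)\equiv N\mathbf n$. The spectrum of $H$ is therefore determined by the degeneracies $D(E,\mathbf N)$ of the eigenvalues $E$ of $H_0$ in these sectors.

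The only property of $H_0$ that we take from the literature is the formula obtained in Section 3 of Ref. [3]:

$$
\sum_E D(E,\mathbf N)q^E=\sum_{K\subset\{1,\dots,N-1\}}\nu(K,\mathbf N)\prod_{k\in K}q^{\mathcal E(k)}\prod_{k\notin K}\big(1-q^{\mathcal E(k)}\big).
$$

In it, $\nu(K,\mathbf N)$ is the number of words $\mathbf s\in\{1,\dots,m\}^N$ with $N_a$ letters $a$ such that $s_k\le s_{k+1}$ for all $k\notin K$. A word contributes exactly when $K$ contains all its *descents*, i.e., all $k$ with $s_k>s_{k+1}$. Summing first over $K$, we see that $D(E,\mathbf N)$ counts the words with content $\mathbf N$ and energy

$$
E=E(\mathbf s)\equiv\sum_{k:\,s_k>s_{k+1}}\mathcal E(k).\tag{2.2}
$$

This is the known vertex model description [9, 11, 12].

Whenever we consider individual levels of the FI chain, we assume that $\alpha=p/p'$ in lowest terms, with $p'$ fixed. In all three cases we can then write

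$$
\mathcal E(k)=\Delta\, g(k),\qquad g(k)=Ak+B\binom k2,\tag{2.3}
$$

with coprime integers $A=O(N)$ and $B=O(1)$ given by the following table.

| Chain | $\Delta$ | $(A,B)$ |
|---|---|---|
| HS | $\gcd(N-1,2)$ | $(N-1,-2)/\Delta$ |
| PF | $1$ | $(1,0)$ |
| FI | $\gcd(p+p',2)/p'$ | $(\alpha+1,2)/\Delta$ |

All levels are thus multiples of $\Delta$. In what follows $N$ is large, and $c,C$ denote positive constants independent of $N$. They may depend on $m$, $\gamma_0$, $p'$ and the compact sets in which the parameters vary. All estimates are uniform in $\gamma\in[0,\gamma_0]$.

## 3. The transfer matrix

Let $z=(\tau,y_1,\dots,y_{m-1})$, $y_m=0$ and $w_a=\mathrm e^{y_a}$. By Eq. (2.2),

$$
F_N(z)\equiv\sum_{E,\mathbf N}D(E,\mathbf N)\,\mathrm e^{-\tau E/N^d+\mathbf y\cdot\mathbf N}
=\mathbf w^{\mathsf T}\mathsf M(t_1)\cdots\mathsf M(t_{N-1})\mathbf 1 ,
$$

where $t_k=\mathrm e^{-\tau\omega(k/N)}$ and $\mathbf 1=(1,\dots,1)^{\mathsf T}$. The entry $\mathsf M(t)_{ab}$ equals $tw_b$ for $a>b$ and $w_b$ otherwise. In this section we compute $F_N$ with relative error $O(1/N)$.

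Suppose first that $z$ is real. For $t>0$ the equation

$$
Q(u)\equiv\prod_{a=1}^m(1-uw_a)=t\tag{3.1}
$$

has a unique root $u<1/\max_a w_a$, since $Q$ decreases from $+\infty$ to $0$ on this half-line. (This equation locates the pole of MacMahon's generating function for descents [22].) We define the following polynomials in $u$ and $\mathbf w$:

$$
\lambda=\frac{1-Q(u)}u,\qquad \kappa=-Q'(u),\qquad r_a=\prod_{b<a}(1-uw_b),\qquad l_a=w_a\prod_{b>a}(1-uw_b).
$$

From $uw_br_b=r_b-r_{b+1}$, with $r_{m+1}=t$, we obtain

$$
u(\mathsf M\mathbf r)_a=t(1-r_a)+(r_a-t)=(1-t)r_a .
$$

Hence $\mathsf M\mathbf r=\lambda\mathbf r$, and similarly $\mathbf l^{\mathsf T}\mathsf M=\lambda\mathbf l^{\mathsf T}$. Both vectors are positive, so $\lambda$ is the Perron eigenvalue. Moreover,

$$
\mathbf w\cdot\mathbf r=\mathbf l\cdot\mathbf 1=\lambda,\qquad \mathbf l\cdot\mathbf r=\kappa,\qquad
\mathbf l\cdot\partial_u\mathbf r=-\sum_{b<a}w_aw_b\prod_{j\ne a,b}(1-uw_j)=\tfrac12\,\partial_u\kappa .\tag{3.2}
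$$

The vectors $\hat{\mathbf r}=\mathbf r/\sqrt\kappa$ and $\hat{\mathbf l}=\mathbf l/\sqrt\kappa$ therefore satisfy

$$
\hat{\mathbf l}\cdot\hat{\mathbf r}=1,\qquad \hat{\mathbf l}\cdot\partial_u\hat{\mathbf r}=0.\tag{3.3}
$$

By Perron's theorem, $\mathsf M/\lambda=\hat{\mathbf r}\hat{\mathbf l}^{\mathsf T}+\mathsf R$, where $\mathsf R\hat{\mathbf r}=0$, $\hat{\mathbf l}^{\mathsf T}\mathsf R=0$ and $\mathsf R$ has spectral radius less than $1$.

Now set $t=\mathrm e^{-\tau\omega(x)}$, and let $z$ range over a compact real set. Since $Q'(u)\ne0$, the above quantities extend analytically to a complex neighborhood of this set, independent of $x\in[0,1]$. If the neighborhood is small enough, the identities and the bound on the spectral radius persist in it. By compactness, there is an $L$ such that $\mathsf R^L$ has norm at most $1/4$ throughout.

We indicate evaluation at $x=k/N$ by a subscript $k$. We have $\mathsf R_k\cdots\mathsf R_{k+L-1}=\mathsf R_k^L+O(1/N)$, so a product of $j$ consecutive matrices $\mathsf R_k$ has norm at most $C\mathrm e^{-cj}$.

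Let $\mathbf v_N=\mathbf 1$ and $\mathbf v_k=\mathsf M_k\mathbf v_{k+1}/\lambda_k$. Decompose $\mathbf v_k=a_k\hat{\mathbf r}_k+\mathbf v_k^\perp$, with $a_k=\hat{\mathbf l}_k\cdot\mathbf v_k$. Then

$$
\begin{aligned}
a_k&=(\hat{\mathbf l}_k\cdot\hat{\mathbf r}_{k+1})\,a_{k+1}+(\hat{\mathbf l}_k-\hat{\mathbf l}_{k+1})\cdot\mathbf v_{k+1}^\perp,\\
\mathbf v_k^\perp&=\mathsf R_k\mathbf v_{k+1}^\perp+a_{k+1}\mathsf R_k(\hat{\mathbf r}_{k+1}-\hat{\mathbf r}_k).
\end{aligned}
$$

With $a_*=\max_k|a_k|$, iterating the second equation gives $|\mathbf v_k^\perp|\le C(\mathrm e^{-c(N-k)}+a_*/N)$. By Eq. (3.3), $\hat{\mathbf l}_k\cdot\hat{\mathbf r}_{k+1}=1+O(N^{-2})$. Summing the first equation thus yields $|a_k-a_N|\le C(1+a_*)/N$.

It follows that $a_*$ is bounded, $a_1=a_N+O(1/N)$ and $\mathbf v_1^\perp=O(1/N)$. Using Eq. (3.2) we find

$$
F_N=\frac{\lambda_0\lambda_N}{\sqrt{\kappa_0\kappa_N}}\,\big(1+O(1/N)\big)\prod_{k=1}^{N-1}\lambda_k .
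$$

Here $\lambda_0=\kappa_0$, because $u=0$ at $x=0$. The trapezoidal rule applied to $\sum_k\log\lambda_k$ finally gives

$$
F_N(z)=\Gamma(z)\,\mathrm e^{N\psi(z)}\big(1+O(1/N)\big),\tag{3.4}
$$

uniformly in a complex neighborhood of any compact real set, where

$$
\psi(z)=\int_0^1\log\lambda\big|_{t=\mathrm e^{-\tau\omega(x)}}\,dx,\qquad
\Gamma(z)=\sqrt{\lambda/\kappa}\,\Big|_{t=\mathrm e^{-\tau\omega(1)}} .\tag{3.5}
$$

In particular, $\Gamma=1$ for the HS chain. First-order perturbation theory also yields

$$
\frac{\partial\psi}{\partial y_a}=\int_0^1\frac{l_ar_a}{\kappa}\,dx=\int_0^1\frac{w_a/(1-uw_a)}{\sum_b w_b/(1-uw_b)}\,dx .\tag{3.6}
$$

## 4. Degeneracy of the levels

We shall extract $D(E,\mathbf N)$ from $F_N$ by Fourier inversion. For this we need the range of the energies in each sector, and a bound on $F_N$ far from the real axis.

### 4.1. Range of the energies

The lowest level of each sector is $0$, attained by the nondecreasing word. To find the highest level $W$, let $n_{(1)}\ge\dots\ge n_{(m)}$ be the ordered densities, and set $n_{(m+1)}=0$. Define

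$$
v_j=\sum_{a}\min(n_a,n_{(j)}),\qquad
\varepsilon_{\max}(\mathbf n)=\sum_{j=2}^m\frac1{j(j-1)}\int_{I_j}\omega(x)\,dx .\tag{4.1}
$$

Here $I_j\subset[0,1]$ is the interval of length $v_j$ on which $\omega$ is largest. It is centered at $1/2$ for the HS chain and ends at $1$ otherwise. We claim that

$$
W=N^{d+1}\varepsilon_{\max}(\mathbf n)+O(N^d).\tag{4.2}
$$

Indeed, arrange the letters in a Young diagram with one row for each species. Its columns of length $j$ contain $N(v_j-v_{j+1})$ letters in total. Write each column as a decreasing word, and place those of length $j$ on $N(I_j\setminus I_{j+1})$, up to $O(1)$ sites. The density of descents there is at least $1-1/j=\sum_{i=2}^j1/(i(i-1))$. This proves the lower bound.

Conversely, suppose that a segment of $vN$ sites splits into $\varrho N$ maximal strictly decreasing runs. It then contains $(v-\varrho)N$ descents. Each letter occurs at most once in a run, so $v\le\sum_a\min(n_a,\varrho)$. The right-hand side has slope $j$ for $n_{(j+1)}<\varrho<n_{(j)}$, and inverting it gives

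$$
v-\varrho\le\sum_{j=2}^m\frac{\min(v,v_j)}{j(j-1)} .
$$

Applying this to the segments $\{k:\omega(k/N)>\beta\}$ and integrating over $0<\beta<\max\omega$ proves the upper bound.

### 4.2. Complex temperatures

Let $z$ be real, $\xi=(\xi_0,\dots,\xi_{m-1})\in\mathbb R^m$, and let $\|\cdot\|$ denote the distance to the nearest integer. The quotient $F_N(z+\mathrm i\xi)/F_N(z)$ is the average of a phase in a nearest-neighbor Gibbs measure on words. We estimate it by conditioning, as in Ref. [23].

Consider the blocks of sites $(k-1,k,k+1,k+2)$, with $2\le k\le N-2$ in a fixed class modulo $5$. Given the remaining letters, the blocks are independent and the phase factorizes over them. Each configuration of a block has conditional probability at least $c$.

The configurations $(1,m,1,m)$ and $(1,1,m,m)$ have the same content and the same end letters. Their phases therefore differ by $\xi_0\omega(k/N)$, up to a sign. Likewise, the phases of $(1,a,m,m)$ and $(1,m,m,m)$ differ by $\xi_a$.

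To each block we apply the identity

$$
\Big|\sum_i P_i\,\mathrm e^{\mathrm i\phi_i}\Big|^2=1-\sum_{i,j}P_iP_j\big(1-\cos(\phi_i-\phi_j)\big)
$$

and the inequality $1-\cos2\pi x\ge8\|x\|^2$. Taking the geometric mean over the five classes, we obtain

$$
\frac{|F_N(z+\mathrm i\xi)|}{F_N(z)}\le\exp\bigg(-c\sum_{k=2}^{N-2}\Big\|\frac{\xi_0\,\omega(k/N)}{2\pi}\Big\|^2-cN\sum_{a=1}^{m-1}\Big\|\frac{\xi_a}{2\pi}\Big\|^2\bigg).\tag{4.3}
$$

For $|\xi|\le\rho$, with $\rho$ small, the right-hand side is at most $\mathrm e^{-cN|\xi|^2}$. Comparing with Eq. (3.4) as $N\to\infty$ gives

$$
\operatorname{Re}\psi(z+\mathrm i\xi)\le\psi(z)-c|\xi|^2,\qquad|\xi|\le\rho .\tag{4.4}
$$

Thus the Hessian $\psi''(z)$ is positive definite. So far $\alpha$ need not be rational.

For larger $\xi_0$ we use Eq. (2.3) to show that

$$
\sum_{k=2}^{N-2}\|\vartheta g(k)\|^2\ge cN\min(1,N^{2d}\vartheta^2),\qquad|\vartheta|\le\tfrac12 .\tag{4.5}
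$$

Write the sum as $N\eta^2$. It suffices to prove that $|\vartheta|\le C\eta/N^d$ when $\eta$ is less than a small constant. We shall use the following elementary fact:

$(\ast)$ If $\|jx\|\le\eta'<1/4$ for $j=1,\dots,J$, then $\|x\|\le\eta'/J$.

Indeed, by induction $j\|x\|\le2\eta'<1/2$, and hence $j\|x\|=\|jx\|\le\eta'$.

Take $J=\lfloor N/4\rfloor$. By the Cauchy–Schwarz inequality, the mean of $\|\vartheta g(k)\|$ over $J$ consecutive points of $[2,N-2]$ is at most $3\eta$. Following Weyl's differencing method, we use the identity

$$
g(k+j+j')-g(k+j)-g(k+j')+g(k)=Bjj' .\tag{4.6}
$$

Averaging over $2\le k\le J+1$ gives $\|\vartheta Bjj'\|\le12\eta$ for $1\le j,j'\le J$. Two applications of $(\ast)$ then yield $\|\vartheta B\|\le C\eta/N^2$.

Next, $g(k+j)-g(k)-Aj$ is $B$ times an integer between $0$ and $N^2$. Averaging again gives $\|\vartheta Aj\|\le C\eta$, so $\|\vartheta A\|\le C\eta/N$ by $(\ast)$. This settles the PF case.

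For $d=2$, write $\vartheta=i/B+\vartheta'$ with $i$ an integer and $|\vartheta'|\le C\eta/N^2$. Since $A=O(N)$, we have $\|Ai/B\|\le C\eta/N<1/|B|$. As $A$ and $B$ are coprime, $B$ must divide $i$. Hence $|\vartheta|\le|\vartheta'|$, and Eq. (4.5) is proved.

Substituting Eq. (4.5) with $\vartheta=\Delta\xi_0/(2\pi N^d)$ into Eq. (4.3), we conclude that

$$
|F_N(z+\mathrm i\xi)|\le F_N(z)\,\mathrm e^{-cN\min(1,|\xi|^2)}\tag{4.7}
$$

on the whole period box $\mathcal B=\{|\xi_0|\le\pi N^d/\Delta,\ |\xi_a|\le\pi\ (a\ge1)\}$.

### 4.3. The saddle point

Let $\varepsilon=E/N^{d+1}$ and $\zeta=(-\varepsilon,n_1,\dots,n_{m-1})$. We call *bulk* the open set $\Omega$ of the points $\zeta$ with $n_1,\dots,n_m>0$ and $0<\varepsilon<\varepsilon_{\max}(\mathbf n)$. On it we define the entropy

$$
S(\varepsilon,\mathbf n)=\min_{z\in\mathbb R^m}\big[\psi(z)-z\cdot\zeta\big].
$$

Let us check that the minimum exists. Keep in $F_N$ only the lowest or the highest level of one sector, and let $N\to\infty$. By Eqs. (3.4) and (4.2), this gives $\psi(z)\ge z\cdot\zeta$ for $\varepsilon=0$ and $\varepsilon=\varepsilon_{\max}(\mathbf n)$. By linearity, the inequality holds on all of $\Omega$.

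If $\zeta$ is at distance at least $\delta$ from the boundary of $\Omega$, it follows that $\psi(z)-z\cdot\zeta\ge\delta|z|$. Since $\psi(0)=\log m$, the minimum is attained in the ball $|z|\le\delta^{-1}\log m$. By strict convexity, the minimizer is the unique solution of $\nabla\psi(z)=\zeta$.

For this $z$ and $E\in\Delta\mathbb Z$, Fourier inversion gives

$$
D(E,\mathbf N)=\frac{\Delta}{(2\pi)^mN^d}\int_{\mathcal B}F_N(z+\mathrm i\xi)\,\mathrm e^{-N(z+\mathrm i\xi)\cdot\zeta}\,d\xi .
$$

By Eqs. (3.4) and (4.7), the region $|\xi|>\rho$ contributes $O(\mathrm e^{NS-cN})$. For $|\xi|\le\rho$, Eqs. (3.4) and (4.4) and Taylor's formula show that the integrand is $\mathrm e^{NS}$ times

$$
\mathrm e^{-\frac N2\xi\cdot\psi''\xi}\big[\Gamma(z)+\text{terms odd in }\xi\big]
+O\Big(\big(N^{-1}+|\xi|^2+N|\xi|^4+N^2|\xi|^6\big)\mathrm e^{-cN|\xi|^2}\Big).
$$

The odd terms integrate to zero, and the remainder to $O(N^{-m/2-1})$. We have thus proved our main result.

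*Fix $\delta>0$. Uniformly over all sectors $\mathbf N$ and energies $E\in\Delta\mathbb Z$ for which $\zeta\in\Omega$ is at distance at least $\delta$ from the boundary,*

$$
\boxed{\,D(E,\mathbf N)=\frac{\Delta\,\Gamma(z)\,\mathrm e^{NS(\varepsilon,\mathbf n)}}{N^d\,(2\pi N)^{m/2}\sqrt{\det\psi''(z)}}\,\big(1+O(1/N)\big),\,}\tag{4.8}
$$

*where $\psi$ and $\Gamma$ are given by Eq. (3.5) and $\nabla\psi(z)=\zeta$. In particular, for large $N$ every such $E$ is a level.*

The same argument applies if we keep $\tau$ fixed and invert only in $\mathbf y$. Let

$$
\varphi(\tau,\mathbf n)=\inf_{\mathbf y}\big[\psi(\tau,\mathbf y)-\mathbf y\cdot\mathbf n\big],\qquad
\chi=\big(\partial_{y_a}\partial_{y_b}\psi\big)_{a,b<m}.
$$

For bounded $\tau$ and densities bounded away from zero, the restricted partition function is then

$$
Z_0^{\mathbf N}(\tau)\equiv\sum_ED(E,\mathbf N)\,\mathrm e^{-\tau E/N^d}
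=\frac{\Gamma\,\mathrm e^{N\varphi(\tau,\mathbf n)}}{\sqrt{(2\pi N)^{m-1}\det\chi}}\,\big(1+O(1/N)\big),\tag{4.9}
$$

with $\Gamma$ and $\chi$ evaluated at the minimizing $\mathbf y$. This formula uses Eq. (4.3) only with $\xi_0=0$, so it also holds for irrational $\alpha$.

## 5. Examples

### 5.1. su(2)

Setting $y_1=2Y$, Eq. (3.1) is quadratic and gives

$$
\lambda=\mathrm e^Y\Big(\cosh Y+\sqrt{\sinh^2Y+t}\Big),\qquad
n_1-n_2=\int_0^1\frac{\sinh Y\,dx}{\sqrt{\sinh^2Y+\mathrm e^{-\tau\omega(x)}}}.\tag{5.1}
$$

With $n=\min(n_1,n_2)$, Eq. (4.1) yields $\varepsilon_{\max}=n/4-n^3/3$ for the HS chain and $\varepsilon_{\max}=n(1-n)$ for the PF chain. The latter case is the one treated in Ref. [20].

### 5.2. su(m) with equal magnon numbers

For $\mathbf y=0$ we have $u=1-t^{1/m}$, so that $\kappa=mt^{1-1/m}$ and

$$
\psi_0(\tau)\equiv\psi(\tau,0)=\int_0^1\log\frac{1-\mathrm e^{-\tau\omega(x)}}{1-\mathrm e^{-\tau\omega(x)/m}}\,dx ,
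$$

in agreement with Ref. [13]. Inverting $F_N(\tau,0)$ in $\tau$ alone, as in Section 4.3, gives the degeneracy of a level of the *complete* chain:

$$
D(E)=\frac{\Delta\,\Gamma\,\mathrm e^{N[\psi_0(\tau)+\tau\varepsilon]}}{N^d\sqrt{2\pi N\psi_0''(\tau)}}\,\big(1+O(1/N)\big),\qquad\varepsilon=-\psi_0'(\tau).\tag{5.2}
$$

This holds uniformly for $\varepsilon$ in compact subsets of $(0,(1-1/m)\omega_1)$.

By Eq. (3.6), $\mathbf y=0$ corresponds to $n_a=1/m$ for every $\tau$, so the mixed derivatives $\partial_\tau\partial_{y_a}\psi$ vanish there. The same equation gives

$$
\chi_{ab}=\Big(\frac{\delta_{ab}}m-\frac1{m^2}\Big)\chi_0,\qquad\chi_0=\int_0^1\mathrm e^{\tau\omega(x)/m}dx .
$$

In the sectors $N_a=N/m$ examined in Ref. [3], Eq. (4.8) therefore reduces to

$$
D(E,\mathbf N)=m^{m/2}(2\pi N\chi_0)^{-(m-1)/2}\,D(E)\,\big(1+O(1/N)\big).
$$

## 6. The Haldane–Shastry chain

Equation (5.2) shows that the multiples of $\Delta$ missing from the HS spectrum lie within $o(N^3)$ of its edges. We now find the exact order of this distance. In this section $W$ denotes the highest level of the complete chain.

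Let $U$ be the set of $k\in[1,N-1]$ not divisible by $m$. Every subset of $U$ is the set of descents of some word. Indeed, the remaining bonds cut the chain into segments of lengths $j\le m$, which can be filled with $(j,\dots,2,1)$. Hence $\Delta$ times any subset sum of $(g(k))_{k\in U}$ is a level.

We construct an interval of such sums in three steps, in the spirit of the theory of complete polynomial sequences [24]. Let $\Lambda=2|B|m^2$.

i) *Obtain all residues modulo $\Lambda$.* We have $g(k+2\Lambda)\equiv g(k)\pmod\Lambda$. For $m\ge3$, the numbers $g(1)=A$ and $g(2)=2A+B$ are coprime. For $m=2$,

$$
\gcd\big(g(1),g(3),g(5)\big)=\gcd(A,3B,10B)=1 .
$$

The set $V_0=U\cap[1,2\Lambda^2]$ contains $\Lambda$ elements congruent modulo $2\Lambda$ to each of the arguments just used. Its subset sums therefore cover all residues modulo $\Lambda$. They lie in $[0,C_1N]$ for some fixed integer $C_1$.

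ii) *Obtain a progression of step $\Lambda$.* Set

$$
j_i=m2^{\lfloor i/2\rfloor},\qquad j_i'=m2^{\lceil i/2\rceil+1},\qquad k_0=2\Lambda^2+1,\qquad k_{i+1}=k_i+j_i+j_i'+m .
$$

The quadruples $\{k_i,\,k_i+j_i,\,k_i+j_i',\,k_i+j_i+j_i'\}$ are disjoint, and their elements are congruent to $1$ modulo $m$. By Eq. (4.6), the sums of $g$ over the outer and the inner pair differ by $\Lambda2^i$ in absolute value.

Let $I$ be the least integer with $\Lambda(2^I-1)\ge(C_1+2)N$. Choosing one pair from each quadruple with $i<I$ produces a progression of $2^I$ terms with step $\Lambda$. Let $V\subset U$ be the union of $V_0$ and these quadruples. By step i), the subset sums of $V$ contain all the integers of an interval of length $2N$. Since $k_i=O(2^{i/2})$,

$$
\max V=O(\sqrt N),\qquad G_V\equiv\sum_{k\in V}g(k)\le N\sum_{k\in V}k=O(N^{3/2}).
$$

iii) *Extend the interval.* Adjoining a number that does not exceed the length of the interval increases this length by that number. We adjoin the $g(k)$ with $k\in U\setminus V$ in decreasing order of $k$. Let $k'$ be the index preceding $k$, starting with $k'=N$, for which $g(k')=0$. The current length is at least $2N+g(k')$.

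If $k>\max V$, then $k'-k\le2$, and so $g(k)\le g(k')+2N$. Otherwise $k<k'\le N/2$, and so $g(k)\le g(k')$. The process can therefore be completed. It yields every integer in $[G_V,\,G_U-G_V]$, where $G_U=\sum_{k\in U}g(k)$.

It remains to compare $\Delta G_U$ with $W$. Let $0=K_0<\dots<K_r=N$ delimit the maximal decreasing runs of a word, and let $b_i=K_i-K_{i-1}\le m$. The trapezoidal rule for a parabola gives

$$
m\sum_i\mathcal E(K_i)\ge\sum_i\frac{b_i}2\big[\mathcal E(K_{i-1})+\mathcal E(K_i)\big]=\frac{N^3}6-\frac16\sum_ib_i^3=\frac{N^3}{6}+O(N).
$$

Equality holds up to $O(N)$ when the set of descents is $U$, since only the last run can then be shorter than $m$. The energy of the word is $(N^3-N)/6-\sum_i\mathcal E(K_i)$. Hence both $W$ and $\Delta G_U$ equal $(m-1)N^3/(6m)+O(N)$.

The exponent $3/2$ cannot be lowered. Indeed, let $\bar k=\min(k,N-k)$, and let $K$ be the sum of $\bar k$ over the descents of a word. Then

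$$
E=NK-\sum\bar k^2\ge NK/2 .
$$

If $E\le N^{3/2}/4$, it follows that $\sum\bar k^2\le K^2\le N/4$. No level in this range can thus have a residue modulo $N$ in $(0,3N/4)$. This excludes at least $cN^{3/2}$ multiples of $\Delta$. In summary:

*Every multiple of $\Delta$ in $[CN^{3/2},\,W-CN^{3/2}]$ is a level of the $\mathrm{su}(m)$ HS chain, and the number $\ell$ of its distinct levels satisfies*

$$
cN^{3/2}\le\frac{(m-1)N^3}{6m\Delta}-\ell\le CN^{3/2}.\tag{6.1}
$$

The same is true of a sector whose magnon numbers differ by at most one, since every $\mathrm{su}(m)$ multiplet contains a state with this weight. In particular, the fraction of raw spacings different from $\Delta$ is $O(N^{-3/2})$. This proves the quasi-equispacing observed in Refs. [3, 16].

## 7. Analysis of the spectrum and thermodynamics

### 7.1. Level density

In this subsection and the next, the densities $n_a$ are bounded away from zero. For $\tau=0$ the saddle point is $\mathbf w\propto\mathbf n$. At this point we set

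$$
\varepsilon_0=-\partial_\tau\varphi=-\partial_\tau\psi,\qquad\sigma_0^2=\partial_\tau^2\varphi=\frac{\det\psi''}{\det\chi}>0 .
$$

Let $e_j$ be the elementary symmetric polynomials of the numbers $w_a/\sum_bw_b$. Expanding the solution of Eq. (3.1) gives

$$
\psi=\log\sum_aw_a-\tau\omega_1e_2+\tfrac12\tau^2\omega_2\,(e_2+2e_3-3e_2^2)+O(\tau^3).
$$

With $p_j=\sum_an_a^j$, we find $\chi_{ab}=n_a\delta_{ab}-n_an_b$ and $\partial_\tau\partial_{y_a}\psi=\omega_1n_a(n_a-p_2)$. Hence

$$
\varepsilon_0=\frac{\omega_1}2(1-p_2),\qquad
\sigma_0^2=\omega_2\Big(\frac1{12}+\frac23p_3-\frac34p_2^2\Big)-\omega_1^2(p_3-p_2^2).
$$

For instance, $\sigma_0^2=(1-2p_3+p_2^2)/360$ for the HS chain.

At $\varepsilon=\varepsilon_0$ we have $S=\varphi(0,\mathbf n)$, $\partial_\varepsilon S=0$ and $\partial_\varepsilon^2S=-1/\sigma_0^2$. Let $\bar\sigma=\sigma_0N^{d+1/2}$ and $X=(E-N^{d+1}\varepsilon_0)/\bar\sigma$. Dividing Eq. (4.8) by the dimension $Z_0^{\mathbf N}(0)$ of the sector, we obtain

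$$
\frac{D(E,\mathbf N)}{Z_0^{\mathbf N}(0)}=\frac{\Delta\,\mathrm e^{-X^2/2}}{\sqrt{2\pi}\,\bar\sigma}\bigg[1+O\bigg(\frac{1+|X|^3}{\sqrt N}\bigg)\bigg],\qquad |X|\le N^{1/6}.\tag{7.1}
$$

The Gaussian law therefore holds level by level.

Equation (4.9) with $\tau=O(N^{-1/2})$ shows that the moment generating function of $X$ converges to the standard Gaussian one. The mean and the standard deviation of the restricted spectrum thus satisfy $\mu=N^{d+1}\varepsilon_0+o(\bar\sigma)$ and $\sigma\sim\bar\sigma$.

Note also that $0<\varepsilon_0<\varepsilon_{\max}$. Indeed, for $\tau<0$ strict convexity and Eq. (4.2) give $|\tau|\varepsilon_0<\varphi(\tau,\mathbf n)-\varphi(0,\mathbf n)\le|\tau|\varepsilon_{\max}$.

### 7.2. Spacings distribution

Let $0=E_1<\dots<E_\ell=W$ be the levels of a sector. As in Refs. [3, 16], we unfold them by setting $\eta_i=\Phi((E_i-\mu)/\sigma)$, where $\Phi$ is the standard normal distribution function. The normalized spacings are

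$$
s_i=(\ell-1)\,\frac{\eta_{i+1}-\eta_i}{\eta_\ell-\eta_1}.
$$

We denote the largest one by $s_{\max}$, and the fraction not exceeding $s$ by $P(s)$.

Letting $\delta\to0$ slowly in Eq. (4.8), we find an $L\in\Delta\mathbb Z$ with $L=o(W)$ such that all multiples of $\Delta$ in $[L,W-L]$ are levels. Hence

$$
\ell\sim N^{d+1}\varepsilon_{\max}(\mathbf n)/\Delta .
$$

For a gap inside $[L,W-L]$, the mean value theorem gives

$$
s_i=s_*\,\mathrm e^{-(E_i'-\mu)^2/2\sigma^2},\qquad
s_*=\frac{(\ell-1)\Delta}{\sqrt{2\pi}\,\sigma(\eta_\ell-\eta_1)}\sim\frac W{\sqrt{2\pi}\,\sigma},
$$

with $E_i\le E_i'\le E_{i+1}$. The other gaps number at most $2L/\Delta$. They lie at a distance at least $cW$ from $\mu$, so their spacings are at most $\mathrm e^{-cN}$. It follows that $s_{\max}\sim s_*$.

Fix $\delta>0$, let $0<s\le(1-\delta)s_{\max}$, and set

$$
R=\sigma\sqrt{2\log(s_{\max}/s)}\ge c\sigma .
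$$

An inner gap has $s_i>s$ exactly when $|E_i'-\mu|<\sigma\sqrt{2\log(s_*/s)}$, and this bound is $(1+o(1))R$. The outer gaps can contribute only if $s<\mathrm e^{-cN}$. In that case $R\ge cW$, and their number is negligible compared with that of the contributing inner gaps. We conclude that *uniformly for $0<s\le(1-\delta)s_{\max}$,*

$$
1-P(s)=\big(1+o(1)\big)\,\frac{\min(R,\mu)+\min(R,W-\mu)}{W}.\tag{7.2}
$$

When $R\le\min(\mu,W-\mu)$, and in particular for $s\ge\mathrm e^{-cN}$ with $c$ small enough, this reads

$$
1-P(s)\sim\frac2{\sqrt\pi\,s_{\max}}\sqrt{\log\frac{s_{\max}}s}\,,\tag{7.3}
$$

which is the law of Refs. [3, 15, 16].

If $\varepsilon_{\max}=2\varepsilon_0$, Eq. (7.3) remains valid as long as its right-hand side does not exceed $1$. This is the case for equal magnon numbers. The same proof, based on Eqs. (3.4) and (5.2), applies to the complete spectrum.

If $\varepsilon_{\max}\ne2\varepsilon_0$, the symmetry condition assumed in Ref. [16] is violated. Equation (7.3) then fails for a positive fraction of the spacings, all exponentially small, and must be replaced by Eq. (7.2). This happens for the $\mathrm{su}(2)$ HS chain at any fixed density $0<n<1/2$, since $2\varepsilon_0-\varepsilon_{\max}=n(1-2n)^2/12$.

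### 7.3. Thermodynamics

Let $h$ be continuous, keep $\gamma$ fixed, and set $\tau=\pm1/T$. The partition function of the model (2.1) is

$$
Z(T)=\sum_{\mathbf N}\mathrm e^{-Nh(\mathbf n)/T}Z_0^{\mathbf N}(\tau).
$$

Any single sector with positive densities gives a lower bound through Eq. (4.9). Boundary densities can be approached along segments, because $\varphi$ is finite, concave and upper semicontinuous on the closed simplex.

For an upper bound, we use $Z_0^{\mathbf N}\le\mathrm e^{-\mathbf y\cdot\mathbf N}F_N(\tau,\mathbf y)$. Near each point of the simplex, we choose a fixed $\mathbf y$ that nearly attains the infimum defining $\varphi$ at that point. Finitely many such neighborhoods cover the simplex, and there are only $O(N^{m-1})$ sectors. The free energy per spin therefore converges to

$$
f(T)=\min_{\mathbf n}\big[h(\mathbf n)-T\varphi(\pm1/T,\mathbf n)\big].\tag{7.4}
$$

Suppose that $h$ is a smooth function of $n_1,\dots,n_{m-1}$ near the simplex. At a minimizer, $-\nabla h/T$ is a subgradient of $-\varphi$, which is the Legendre transform of $\psi(\tau,\cdot)$. Thus

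$$
\mathbf y=-\nabla h(\mathbf n)/T,\qquad n_a=\partial\psi/\partial y_a ,\tag{7.5}
$$

and all the densities are positive by Eq. (3.6).

If $h$ is convex, the minimizer is unique and the Hessian $h''+T\chi^{-1}$ is positive definite. The above upper bound makes the sectors away from the minimizer exponentially negligible. Summing Eq. (4.9) near it by Laplace's method gives

$$
Z(T)\sim\frac{\Gamma\,\mathrm e^{-Nf(T)/T}}{\sqrt{\det(1+\chi h''/T)}}.\tag{7.6}
$$

If $h$ is also analytic, the implicit function theorem applied to Eq. (7.5) shows that $f$ is analytic for all $T>0$. The quadratic models studied numerically in Ref. [3] are of this type. They therefore have no thermal phase transition, for any $m$ and any of the three interactions.

Convexity cannot be dropped, as is familiar from Ising chains with an added mean-field coupling [25]. Take the ferromagnetic $\mathrm{su}(2)$ model with $h=-JM^2/2$, where $M=n_1-n_2$ and $J>0$. Equation (7.5) becomes Eq. (5.1) with $Y=JM/T$.

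The $Y$-derivative of the integrand in Eq. (5.1) is $t\cosh Y\,(\sinh^2Y+t)^{-3/2}$. Since $t\le1$, it decreases strictly for $Y>0$. Hence a solution $M>0$ exists, and is unique, precisely for $T<T_c$, where

$$
T_c=J\int_0^1\mathrm e^{\omega(x)/2T_c}\,dx .
$$

For $T<T_c$ the point $M=0$ is not a minimum, because there $1+\chi h''/T=1-J\chi_0/T<0$. The model thus has a continuous transition at $T_c$ to a phase with spontaneous magnetization.

## 8. Conclusions

We have obtained an asymptotic formula for the degeneracy of every bulk level of the $\mathrm{su}(m)$ gLMG models of HS type at fixed magnon numbers. All its ingredients are determined by the single algebraic equation (3.1). It proves the Gaussian level density, the approximate equispacing and the spacings law found numerically in Ref. [3], and it gives the correction to the last law in asymmetric sectors. For the HS chain we have also determined the number of distinct levels up to a term of exact order $N^{3/2}$. The same analysis yields the free energy for every continuous deformation, and the constant prefactor of the partition function for smooth convex ones.

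The degeneracy formula does not cover energies within $o(N^{d+1})$ of the edges, or magnon densities tending to zero. Nor does it cover the FI chain with an irrational parameter, whose levels do not lie on a lattice, although Eqs. (4.9) and (7.4)–(7.6) remain valid for that chain.
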